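\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ll}{\mathbf{L}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\Sig}{\Sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Regularity and rigidity of entire curves]
{On regularity and rigidity of entire $J$-holomorphic curves}
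\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a closed symplectic manifold of dimension at least four.
We prove that for a generic compatible almost complex structure $J$, every
$J$-holomorphic map $\C\to M$ whose derivative is bounded above and away from
zero is regular in the mean: the $L^2$ cokernel of its normal Cauchy--Riemann
operator has density zero. Nothing is assumed about the way the curve returns
to itself. It follows that all such curves are rigid in the mean if $c_1(M)=0$,
and that there are none if $c_1(M)$ is a negative multiple of $[\omega]$.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n\geq 4$, and
let $\Jcal^\infty(M,\omega)$ be the space of smooth compatible almost complex
structures. For a generic $J$, simple closed $J$-holomorphic curves are regular,
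so the index formula decides whether they can exist and whether they can move.
Multiple covers are harder, because a perturbation of $J$ acts on all sheets in
the same way. For $n=3$, Eftekhary \cite{E} proved generic finiteness and
$4$-rigidity in the classes $\beta$ with $c_1(M).\beta=0$ and divisibility at
most $4$. Wendl \cite{W} then proved generic super-rigidity of all simple curves
of index zero for $n\geq 3$, and generic regularity of all finite unbranched
covers of simple curves. Doan and Walpuski \cite{DW1,DW2} removed the genus bound
from the finiteness statement, and extended the method to other elliptic
operators. All of this concerns compact domains. In this paper we prove a
transversality theorem for curves whose domain is $\C$.

\begin{defn}
A $J$-holomorphic map $u:\C\to M$ is \emph{uniformly immersed} if
$\Lambda^{-1}\leq|\partial_xu|\leq\Lambda$ for some $\Lambda\geq1$, where
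$z=x+iy$.
\end{defn}

Examples are the universal covers of immersed tori, and the orbits of locally
free actions of $\C$ on compact sets whose orbit maps are $J$-holomorphic. Such a
curve has a normal bundle $N_u$ and a real linear normal operator
\begin{equation}\label{eq:K}
\Kcal_u\xi=\nabla_x\xi+J\nabla_y\xi+A_u\xi .
\end{equation}
In general $\Kcal_u$ is not Fredholm, and its kernel has to be measured per unit
area. Set $\kappa_u(z)=\sum_i|\xi_i(z)|^2$, where $\{\xi_i\}$ is an orthonormal
basis of the $L^2$ kernel of $\Kcal_u$. Define $\kappa_u^*$ in the same way from
the adjoint $\Kcal_u^*$. Let $\alpha$ be a closed $2$-form representing $c_1(M)$,
and let $D_R$ be the disc of radius $R$. Our main result is the following.

\begin{thm}\label{thm:main}
There is a residual subset of $\Jcal^\infty(M,\omega)$ such that for each of its
elements $J$, every uniformly immersed $J$-holomorphic curve $u:\C\to M$ satisfies
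$$\int_{D_R}\kappa_u^*=o(R^2)\qquad\text{and}\qquad
0\leq\int_{D_R}\kappa_u\leq 2\int_{D_R}u^*\alpha+o(R^2).$$
For every translation invariant probability measure on the curves with a given
$\Lambda$, the mean of $\kappa_u^*$ is zero and the mean of $\kappa_u$ is twice
the mean of $u^*\alpha$.
\end{thm}

\begin{thm}\label{thm:consequences}
Let $J$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $c_1(M)=0$, then $\int_{D_R}\kappa_u=o(R^2)$ for every uniformly
immersed $u$.
\item If $c_1(M)$ is a negative multiple of $[\omega]$, then there is no uniformly
immersed curve. Moreover, for each $\Lambda$ there are $R>0$ and a neighbourhood
of $J$ in which no $J'$ admits a $J'$-holomorphic map $u:D_R\to M$ with
$\Lambda^{-1}\leq|\partial_xu|\leq\Lambda$.
\end{enumerate}
\end{thm}

Even for closed curves, the second statement says more than the usual
transversality theorem: a single open dense condition excludes the tori of bounded
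distortion in all degrees.

The study of entire curves through dimensions per unit area goes back to Gromov
\cite{G}. Tsukamoto \cite{Ts} and Matsuo and Tsukamoto \cite{MT} developed a
deformation theory in projective space, where positive curvature kills the
cokernel. In the integrable case, the recent preprint \cite{MD} relates positive
mean dimension to rational curves, and \cite{KH} treats entire curves in general
hypersurfaces by a probabilistic incidence argument. Work of Yeung on
non-integrable perturbations of varieties of general type is announced in
\cite{NNP}; we have not seen it. We know of no earlier transversality theorem
for entire curves and generic $J$ on an arbitrary symplectic manifold.

The difficulty is the one met in \cite{E}, in a less structured form. An entire
curve returns arbitrarily close to itself. At any given resolution it may look
like a multiple cover of high degree, but the cover changes with the resolution,
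and no group splits the operator. We therefore replace the Sard--Smale theorem by
a count in the manner of Kaloshin and Hunt \cite{KaH}. At suitable scales we
compare the number of parameters which determine a large piece of the curve with
the number of independent conditions which that piece imposes on a random $J$.
When there is a kernel, the conditions come from products of kernel and cokernel
elements, as in \cite{Ta,E,W}.

One would like to prove that a generic $J$ on a negatively monotone symplectic
three-fold has no entire curves at all, which by \cite{KO} would make it Kobayashi
hyperbolic. We do not prove this. The lower bound on $|\partial_xu|$ is essential
to our argument, for reasons given in Section~\ref{sec:final}.

\section{Moduli space of uniformly immersed curves}\label{sec:moduli}
Fix a metric on $M$, integers $\ell\geq10$ and $\Lambda\geq1$, and
$J_0\in\Jcal^\infty(M,\omega)$. Let $\Tcal\to M$ be the bundle of infinitesimal
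compatible deformations of $J_0$. A fibrewise exponential map assigns a compatible
structure $J_Y$ to each $Y$ in a small ball $\Ucal\subset C^\ell(M,\Tcal)$ about
$0$. Positive constants $c,C$ depend only on these choices, and may change from
line to line.

Let $\Mod_\Lambda(J)$ be the space of $J$-holomorphic maps $u:\C\to M$ with
$\Lambda^{-1}\leq|\partial_xu|\leq\Lambda$. It is bounded in $C^\ell$, compact in
$C^{\ell-1}_{loc}$, and invariant under translations. The periods of $u$ form a
discrete group $\Gamma_u$. We work on $\Sig=\C$ or, when $1\in\Gamma_u$, on
$\Sig=\C/\Z$. The \emph{tile} $B(z,\rho)$ is the image in $\Sig$ of the square
with centre $z$ and side $2\rho$. We put $B_\rho=B(0,\rho)$, and write $|B|$ for
the area of $B$ and $D(z,L)$ for a disc. Unlabelled norms of sections are $L^2$
norms.

Let $u\in\Mod_\Lambda(J)$ with $J=J_Y$. We take $N_u$ to be the
$\omega$-orthogonal complement of the tangent line. It is $J$-invariant, and has
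a unitary connection of bounded curvature. The \emph{graph} of a small section
$\nu$ of $N_u$ is the surface $\exp\nu$. It is $J_{Y'}$-complex exactly when
$$\Fcal\big(z,\nu,\nabla\nu,Y'(\exp\nu)\big)=0,$$
where $\Fcal$ is the projection of $J_{Y'}\partial_y(\exp\nu)$ to $N_u$ along the
tangent plane of the graph. At $(\nu,Y')=(0,Y)$, the derivative in $\nu$ is
$\Kcal_u$. The derivative in $Y'$ is a bundle map $\Ll:u^*\Tcal\to N_u$, which is
onto by \cite[Lemma 3.2.2]{MS} and has a bounded right inverse $\Ll^\dagger$. At
any other solution, the derivative in $\nu$ is the normal operator of that
solution, up to a change of coordinates and bundle isomorphisms.

Since $N_u$ is $J$-invariant, $\Fcal(z,0,p,Y(u(z)))=p_x+Jp_y$. Every solution with
$|\nabla\nu|\leq1$ therefore satisfies
\begin{equation}\label{eq:G1}
|\nabla_x\nu+J\nabla_y\nu|\leq C\big(|\nu|+\|Y'-Y\|_{C^0}\big).
\end{equation}
Let $\nu',\nu''$ be solutions for $Y',Y''$, and suppose that $\nu'$, $\nu''$,
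$Y'-Y$ and $Y''-Y$ have $C^1$ norm at most $\delta$. By Taylor's formula,
$w=\nu'-\nu''$ satisfies
\begin{equation}\label{eq:G2}
\big|\Kcal_uw+\Ll(Y'-Y'')(\exp\nu')\big|
\leq C\delta\big(|w|+|\nabla w|+\|Y'-Y''\|_{C^0}\big).
\end{equation}

The next lemma is a sampling inequality of the kind known for Fock spaces
\cite{BO}. It holds with either sign in front of $J$.

\begin{lem}\label{lem:sampling}
There is $h>0$ with the following property. Suppose that
$|\nabla_x\nu\pm J\nabla_y\nu|\leq C|\nu|+|f|$ on $D(z,L+5)$, that the $L^4$ norm
of $f$ on unit discs is at most $\theta$, and that every disc of radius $h$ in
$D(z,L+5)$ contains a point where $|\nu|\leq\theta$. Then
$$|\nu(z)|\leq C\big(\theta+e^{-L^2}\sup|\nu|\big).$$
\end{lem}
\begin{proof}
Take $z=0$ and the sign $+$. Let $m$ be the maximum of $|\nu(z)|e^{-|z|^2}$,
attained at $z_1$. We may assume $|z_1|\leq L$. The section
$g=\nu\exp(|z_1|^2-2\bar z_1z)$ satisfies $|g(z_1)|=m$, and $|g|\leq Cm$ on
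$D(z_1,2)$. By the elliptic estimate, its $C^{1/2}$ norm on $D(z_1,1)$ is at most
$C(m+\theta)$. Hence $m\leq C\theta+Ch^{1/2}(m+\theta)$, and we choose $h$ small.
\end{proof}

For $\sigma\geq0$, let $\kappa_{u,\sigma}(z)$ be the pointwise trace of the
spectral projection of $\Kcal_u^*\Kcal_u$ for $[0,\sigma^2]$, taken on
$L^2(\Sig)$. For $\sigma\leq1$ it is bounded by $C$, and it decreases to
$\kappa_u=\kappa_{u,0}$ as $\sigma\to0$. A star denotes the corresponding object
for $\Kcal_u^*$.

\begin{lem}\label{lem:local}
Let $B=B(z,\rho)$.
\begin{enumerate}
\item A space of sections supported in $B$ on which
$\|\Kcal_u\xi\|\leq\delta\sigma\|\xi\|$, with $\delta<1$, has dimension at most
$(1-\delta^2)^{-1}\int_B\kappa_{u,\sigma}$.
\item For $\delta>0$ and $\tau\geq C_\delta$ there is a space $E(B,\tau)$ of
sections supported in $B(z,\rho-1)$ such that
$$\dim E(B,\tau)\geq\int_B\kappa_u-\big(\delta+C\sqrt\tau/\rho\big)|B|.$$
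Its elements satisfy $\|\Kcal_u\xi\|\leq e^{-\tau}\|\xi\|$ and
$\|\xi\|_{C^2}\leq C_\delta\|\xi\|$, and they solve $\Kcal_u\xi=0$ on
$B'=B(z,\rho-C\sqrt\tau)$.
\end{enumerate}
The same holds for $\Kcal_u^*$, with a space $E^*(B,\tau)$.
\end{lem}
\begin{proof}
In (1), the spectral projection of each unit vector has squared norm at least
$1-\delta^2$. Sum this over an orthonormal basis.

For (2), consider the restriction map from the $L^2$ kernel to $L^2(B')$. Its
singular values are at most $1$, and their squares add up to $\int_{B'}\kappa_u$.
Averaging over cells of side $b$ approximates it by a map of rank at most
$C|B|/b^2$, with squared Hilbert--Schmidt error at most $Cb^2|B|$. Thus at least
$\int_{B'}\kappa_u-Cb^2|B|$ singular values exceed $b^2$. Choose $b$ with
$Cb^2\leq\delta$. In the span of the corresponding singular vectors, keep the
sections which vanish on an $h/2$-net of $B\setminus B'$. This costs at most
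$C|B|\sqrt\tau/\rho$ dimensions. By Lemma~\ref{lem:sampling} and the mean value
inequality, such a section $\xi$ has norm at most $Ce^{-2\tau}\|\xi\|$ on a band
of unit width in the middle of $B\setminus B'$. Cut it off across this band.
\end{proof}

On $\Sig=\C$, let $H_s(u)$ and $H_s^*(u)$ be the pointwise traces at the origin of
$\exp(-s\Kcal_u^*\Kcal_u)$ and $\exp(-s\Kcal_u\Kcal_u^*)$. They decrease to
$\kappa_u(0)$ and $\kappa_u^*(0)$ as $s\to\infty$. By finite propagation speed,
they depend continuously on the coefficients in the topology of local convergence.
The following is a simple case of Connes' index theorem \cite{C}.

\begin{lem}\label{lem:index}
For fixed $s$, and uniformly in $u\in\Mod_\Lambda(J)$,
$$\int_{B_\rho}(H_s-H_s^*)(u(z+\cdot))\,dx\,dy=2\int_{B_\rho}u^*\alpha+o(\rho^2).$$
\end{lem}
\begin{proof}
On a unit collar of $\partial B_\rho$, choose a unitary frame of $N_u$ with bounded
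connection form. Deform $\Kcal_u$ to the standard operator there, and identify
opposite sides of the square. The tangent line of $u$ has the bounded frame
$\partial_xu$, so the resulting bundle on the torus has degree
$\int_{B_\rho}u^*\alpha+O(\rho)$. The claim follows from Riemann--Roch, the
McKean--Singer formula, and the continuity just mentioned.
\end{proof}

\section{Regularity; three reductions}\label{sec:reductions}
Put $k=\ell+2n+2$. The centred Gaussian measure with Cameron--Martin space
$H^k(M,\Tcal)$ lives on $C^\ell(M,\Tcal)$, and gives positive mass to every
neighbourhood of $0$; see \cite{B}. ``Almost every $Y$'' refers to this measure.
We will deduce Theorem~\ref{thm:main} from the following statement.

\begin{thm}\label{thm:ae}
For almost every $Y\in\Ucal$, every $\Lambda$, and every invariant probability
measure $\mu$ on $\Mod_\Lambda(J_Y)$, the operator $\Kcal_u^*$ has no $L^2$ kernel
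on $\C$ for $\mu$-almost every $u$.
\end{thm}

{\bf Reduction 1.} We may assume that $\mu$ is ergodic. Then $\Gamma_u$ is almost
everywhere equal to one group $\Gamma$. After a linear change of coordinate, which
changes $\Lambda$, this group is $0$, $\Z$ or a lattice.

If two uniformly immersed curves have a germ in common, the identification
continues to an entire function with bounded derivative. The curves therefore
differ by an affine map. An affine map other than the identity which preserves an
immersion has no fixed point, so it is a translation. Hence the coefficient $a$
is a translation invariant function on the orbit $\{u(az+b)\}$. If this orbit has
positive $\mu$-measure, then $\mu$ lives on a single translation orbit, and
$\Gamma$ is a lattice. So for $\Gamma=0$ or $\Z$,
\begin{equation}\label{eq:null}
(\mu\times\mu)\{\text{pairs of curves with a germ in common}\}=0.
\end{equation}

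{\bf Reduction 2.} Lattices are handled by the dimension count of \cite{E}.
Consider triples consisting of $Y$, a simple immersed $J_Y$-holomorphic torus, and
a non-zero solution $\eta$ of $\Kcal^*\eta=0$ on the torus, up to scale.
Variations of $Y$ near an injective point make the equation for the torus
transverse. Variations which vanish along the torus add an arbitrary endomorphism
to $\Kcal$ near that point, and by unique continuation they make the equation for
$\eta$ transverse. The triples thus form a separable $C^1$ Banach manifold, whose
projection to $\Ucal$ is Fredholm of index
$\operatorname{ind}\Kcal+\operatorname{ind}\Kcal^*-1=-1$.

Near any point of this manifold, choose a finite dimensional $V\subset H^k$
transverse to the projection. The preimage of a translate of $V$ has dimension
$\dim V-1$, so the image is a null set by Fubini's theorem. Thus for almost every
$Y$, the operator $\Kcal^*$ is injective on all simple immersed tori. The twists of
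its complexification by characters of $\Gamma$ form an analytic Fredholm family,
so almost all of them are injective. By the Bloch decomposition, there is no $L^2$
kernel on $\C$.

{\bf Reduction 3.} Let $\Gamma=\Z$. We claim that if $\Kcal_u^*$ has an $L^2$
kernel on $\C$ with positive probability, then it has one on $\C/\Z$. By the Bloch
decomposition, there is a set $I\subset[-\pi,\pi]$ of positive measure, bounded
away from $0$, such that for $\vartheta\in I$ the twisted operator
$\Kcal^*_\vartheta$ on the cylinder has an $L^2$ kernel of mean density at least
some $\kappa_0>0$.

Fix $\tau$ large. Let $P_\vartheta=\Kcal_\vartheta\Kcal_\vartheta^*+e^{-2\tau}$ on
$B_L$, with Dirichlet conditions, and let $x_i(\vartheta)$ be its eigenvalues. It
is a polynomial in $\vartheta$. Let $\Pi$ be the projection onto sections which
are constant, in local frames, on small cells. Its rank is at most $CL$, and
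$P_\vartheta+\Pi\geq\frac12$ by the G\aa rding and Poincar\'e inequalities. The
endomorphism
$$G(\vartheta)=1-\Pi(P_\vartheta+\Pi)^{-1}\Pi$$
of the image of $\Pi$ is therefore holomorphic and bounded on a fixed complex
neighbourhood of $[-\pi,\pi]$. For real $\vartheta$, its $i$-th eigenvalue lies
between $x_i/(1+x_i)$ and $\min(1,2x_i)$.

For $\vartheta\in I$ and $L$ large, the mean number of $i$ with
$x_i\leq2e^{-2\tau}$ is at least $\kappa_0L$. This follows from the proof of
Lemma~\ref{lem:local}(2), with a slowly varying cut-off in place of the net.
Apply the two constants theorem to $\log|\det G|$ and integrate over $\mu$:
$$\int\log\det G(0)\,d\mu\leq CL-c'\tau L,$$
with $c'>0$ independent of $\tau$ and $L$. Given $\sigma$, take
$\tau\gg\log(1/\sigma)$. Since every $x_i(0)\geq e^{-2\tau}$, on average at least
$c'L/6$ of them are below $\sigma^2/4$. By Lemma~\ref{lem:local}(1), the mean of
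$\kappa^*_{u,\sigma}$ on the cylinder is bounded below independently of $\sigma$.
This proves the claim.

\medskip
From now on, until Section~\ref{sec:smooth}, $\mu$ is ergodic, $\Gamma$ is $0$ or
$\Z$, and all kernels are taken on $\Sig=\C/\Gamma$. Write $\kappa$ and $\kappa^*$
for the $\mu$-means of $\kappa_u(0)$ and $\kappa_u^*(0)$. It remains to exclude
$\kappa^*>0$ for almost every $Y$.

\section{Transversality for recurrent curves}\label{sec:transversality}
\begin{defn}
A point $z'$ is a \emph{return} of $z$, of \emph{depth} $s$ and \emph{radius} $L$,
if there are a section $\nu$ of $N_u$ over $D(z,L)\subset\C$, with
$|\nu|\leq e^{-s}$ and $|\nabla\nu|\leq1$, and a continuous map $\phi$ with
$\phi(z)=z'$ and $u\circ\phi=\exp\nu$. The radius is $1$ unless specified. A set
\emph{represents} $z$ at depth $s$ if it contains a return of $z$ of depth $s$.

A family $\Qcal$ of disjoint tiles is \emph{$(r,\epsilon)$-separated} if each
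$Q\in\Qcal$ has a compact subset $Q^\circ$, of area at least $(1-\epsilon)|Q|$,
with the following property: if $z\in Q^\circ$, $z'$ lies in a tile of $\Qcal$, and
$\dist(u(z),u(z'))\leq r$, then $\dist_\Sig(z,z')\leq Cr$.
\end{defn}

To a large integer $t$ we associate
$$r=e^{-t},\qquad T=(8k+30)t.$$
We will perturb $J$ at the resolution $r$, and follow the curves to the much finer
precision $e^{-T}$. The next proposition provides scales at which the curve has a
comparable number $a$ of distinct pieces at both resolutions. It is proved in
Section~\ref{sec:recurrence}.

\begin{prop}\label{prop:recurrence}
For each large $\lambda$ there is $C_\lambda$ with the following property. Let
$\rho\geq C$, let $\mu(\Gcal)\geq1-1/C_\lambda$, and call $B(z,\rho)$ \emph{good}
if $u(z+\cdot)\in\Gcal$. For $u$ in a set of positive measure and every
$\epsilon>0$, there are arbitrarily large $t$, and integers $a\geq1/\epsilon$ and
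$R\in[\lambda\sqrt T,2\lambda\sqrt T]$, such that:
\begin{enumerate}
\item[(i)] The points of $B_{R+2\sqrt T}$ are represented at depth $T$ by the union
of at most $Ca/\lambda$ unit discs in $B_{4\lambda\sqrt T}$ and at most
$C_\lambda a/|B_\rho|$ good tiles in $B_{R-2\rho}$.
\item[(ii)] $B_R$ contains an $(r,\epsilon)$-separated family of at least
$a/(C|B_\rho|)$ good tiles.
\item[(iii)] Every family of disjoint tiles of side $2\rho$ in $B_R$ which covers
half of $B_R$ contains an $(r,\epsilon)$-separated family of at least
$a/(C_\lambda|B_\rho|)$ tiles.
\end{enumerate}
\end{prop}

Here $C$ does not depend on $\lambda$, and $C_\lambda$ does not depend on $\rho$.

Fix $\lambda$, $\rho$, and $\epsilon\leq e^{-\rho}$. Constants $C'$ may depend on
all parameters except $\epsilon$, $t$ and $a$. A \emph{marked curve at scale $t$}
is a pair $(Y,u)$, with $Y\in\Ucal$ and $u\in\Mod_\Lambda(J_Y)$ defined on $\Sig$,
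together with $a\geq1/\epsilon$, $R$, discs and tiles as in (i), and an
$(r,\epsilon)$-separated family $\Qcal$ in $B_R$. The requirements on the tiles
will be specified in the two cases of the proof below. They do not refer to $\mu$.

Choose a small constant $h'$ with $1/h'\in\Z$. The \emph{sample points} are the
points of the lattice $h'\Z^2$ within distance $1$ of the discs and tiles in (i).
For each point $z$ of a fixed $h/4$-net of $B_{R+2\sqrt T}$, property (i) gives a
sample point $p(z)$ such that $u(D(p(z),h'))$ lies within $e^{-T}$ of
$u(D(z,h/4))$. The \emph{type} of a marked curve records $a$, $R$, the sample
points, the function $p$, and the restriction of $u$ to $B_{5\lambda\sqrt T}$ up
to an error $e^{-\rho}$ in $C^4$. There are at most $C'a$ sample points, so the
number of types with a given $a$ is at most
\begin{equation}\label{eq:types}
\exp\big(C'T\log a+C'a\log T\big).
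\end{equation}

A \emph{group} consists of the marked curves of one type whose $Y$ lies in one
$C^\ell$-ball of radius $tr^{10}$. Fix a member $u_0$ of the group. On the relevant
region, every member $u$ is then the graph of a section $\nu_u$ of $N_{u_0}$, of
$C^3$ norm at most $Ce^{-\rho}$. For two members $(Y,u)$ and $(Y',u')$, put
$$\theta=\max_{\text{sample points}}|\nu_u-\nu_{u'}|+\|Y-Y'\|_{C^0}+e^{-T}.$$

\begin{lem}\label{lem:stability}
If $u$ and $u'$ are written as graphs over any member of their group, the
difference of the two sections has $W^{1,4}$ norm at most $C\theta$ on each unit
disc centred in $B_R$.
\end{lem}
\begin{proof}
The points of $u$ and $u'$ over $p(z)$ are within $C\theta$ of each other. They lie
within $e^{-T}$ of $u(D(z,h/4))$ and $u'(D(z,h/4))$, respectively. So the section
which expresses $u'$ as a graph over $u$ is at most $C\theta$ at some point of
$D(z,h/2)$. By \eqref{eq:G1} and Lemma~\ref{lem:sampling} with $L=\sqrt T$, it is
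at most $C\theta$ on $B_{R+3}$. This bound survives a change of base curve, and
\eqref{eq:G2} gives the bound on the derivative.
\end{proof}

\begin{lem}\label{lem:counting}
Suppose that for large $t$, every group admits integers $d,d_0$ with
$d\geq\max(8d_0,a/C')$, and a Borel map $\Theta$ to $[-C',C']^{d_0}$, with the
following property. For each member $u_1$ there is a $d$-dimensional space
$V\subset H^k$ such that
\begin{equation}\label{eq:pinned}
Y-Y'\in V\quad\Longrightarrow\quad\|Y-Y'\|_{H^k}\leq C'r^{-4k}e^{-T}
\end{equation}
for all members $(Y,u)$, $(Y',u')$ on which each coordinate of $\Theta$ is within
$e^{-T}$ of its value on $u_1$. If $\epsilon$ is small enough, then almost every
$Y$ carries marked curves at only finitely many scales.
\end{lem}
\begin{proof}
All events below are analytic sets, and so are measurable. Write
$Y=(1-r^{20})^{1/2}Y^{(1)}+r^{10}Y^{(2)}$, with independent copies $Y^{(1)}$ and
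$Y^{(2)}$ of $Y$. By Fernique's theorem, $\|Y^{(2)}\|_{C^\ell}\leq t$ outside an
event of probability $Ce^{-ct^2}$. Discard this event and condition on $Y^{(1)}$.
Each type now determines a group. Divide the group into at most $e^{2Td_0}$ cells,
on each of which the coordinates of $\Theta$ vary by at most $e^{-T}$. Choose $u_1$
and $V$ in each cell.

Condition further on the component of $Y^{(2)}$ orthogonal to $V$. The component
in $V$ is a standard Gaussian vector. By \eqref{eq:pinned} and the choice of $T$,
its values for which $Y$ carries a curve of the cell lie in a ball of radius
$e^{-T/2}$. The cell therefore occurs with probability at most $e^{-Td/2}$, and the
type with probability at most $e^{-Td/4}\leq e^{-aT/C'}$. We sum this over the
types, using \eqref{eq:types}, and over $a\geq1/\epsilon$. For $\epsilon$ small and
$t$ large the sum is at most $e^{-t}$, and the Borel--Cantelli lemma applies.
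\end{proof}

The spaces $V$ come from the following construction. We write $\partial_v$ for the
derivative along the fibres of the normal bundle.

\begin{lem}\label{lem:bumps}
Let $u_1$ be a marked curve. Let $f$ be a $C^2$ section of $N_{u_1}$ or of
$\End_\R(N_{u_1})$, supported in the tiles of $\Qcal$ at distance at least $1$ from
their boundaries. There are a function $0\leq\zeta\leq1$, equal to $1$ on the sets
$Q^\circ$, and a section $Y_f$ of $\Tcal$, linear in $f$, with
$\|Y_f\|_{H^k}\leq Cr^{-4k}\|f\|_{C^2}$ and the following properties. The
identities hold over the tiles, along any graph with $|\nu|\leq r^9$.
\begin{enumerate}
\item In the first case, $\|Y_f\|_{C^0}\leq C\|f\|_{C^2}$ and
$\Ll Y_f=\zeta f+O(r\|f\|_{C^2})$.
\item In the second case,
$r^{-2}\|Y_f\|_{C^0}+\|Y_f\|_{C^1}\leq C\|f\|_{C^2}$ and
$\Ll\,\partial_vY_f=\zeta f+O(r\|f\|_{C^2})$.
\end{enumerate}
\end{lem}
\begin{proof}
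Choose $\zeta$ supported within $r^2$ of the sets $Q^\circ$, with $j$-th
derivatives $O(r^{-2j})$. Let $\chi$ be a standard cut-off function. At the point
$\exp_{u_1(z)}v$, prescribe the value
$$\zeta(z)\chi(|v|/r^2)\,\Ll^\dagger f(z),\qquad\text{respectively}\qquad
\zeta(z)\chi(|v|/r^2)\,\Ll^\dagger\big(f(z)v\big).$$
By separation this is well defined, and no other sheet of the tiles comes within
$r/2$ of a point of the support. Extend by zero, and mollify at the scale $r^4$.
The $C^1$ norm in the first case, and the $C^2$ norm in the second, are
$O(r^{-2}\|f\|_{C^2})$. So mollification introduces errors $O(r^2\|f\|_{C^2})$ in
the two identities.
\end{proof}

The last ingredient is a lower bound for the rank of the Petri map. It plays the
part of Petri's condition in \cite{W}, but it holds for every $J$.

\begin{lem}\label{lem:petri}
Suppose that $\kappa,\kappa^*>0$. There are $\delta_1>0$ and a set of curves of
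$\mu$-measure at least $0.99$ with the following property. Fix $A$, and the
parameter $\delta$ of Lemma~\ref{lem:local}(2), and let $\rho$ be large. Let $u$
lie in this set, and let $F\subset E(B_\rho,\rho)$ and $F^*\subset E^*(B_\rho,\rho)$
be subspaces with
$$\dim F\geq\tfrac12\kappa|B_\rho|,\qquad
\dim F^*\geq(\kappa^*-\delta_1)|B_\rho|.$$
Then there is a space $W$ of sections of $\End_\R(N_u)$, supported in $B_{\rho-1}$
and of dimension at least $A|B_\rho|$, such that each $f\in W$ satisfies
$$\|f\|_{C^2}\leq\rho^6\|f\|,\qquad
\max\big|\langle f\xi,\eta\rangle\big|\geq\rho^{-6}\|f\|.$$
The maximum is over unit vectors $\xi\in F$ and $\eta\in F^*$.
\end{lem}
\begin{proof}
We first prove a local statement. Let $\eta_1,\dots,\eta_m$ be independent samples
of a centred Gaussian measure of infinite rank on the entire solutions of
$\Kcal^*\eta=0$. Then almost surely the solutions of
\begin{equation}\label{eq:petri}
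\Kcal\xi_j=0\ \ (1\leq j\leq m),\qquad\sum_j\xi_j\otimes_\R\eta_j\equiv0
\end{equation}
form a finite dimensional space.

By the similarity principle, non-zero solutions have leading terms $a_jz^{k_j}$ and
$b_j\bar z^{l_j}$ at the origin. The Cameron--Martin space is infinite dimensional,
so it contains a tuple $\eta$ with distinct orders $l_j$. For this tuple, project
the sum in \eqref{eq:petri} to the complex tensor product. The terms
$a_j\otimes b_j\,z^{k_j}\bar z^{l_j}$ cannot cancel, so the sum has order exactly
$\min(k_j+l_j)$. Let $\Scal_N$ be the finite dimensional space of solutions of
$\Kcal\xi=0$ modulo those which are $O(|z|^N)$. The sum defines a linear map from
$\Scal_N^m$ to germs modulo $O(|z|^N)$. This map depends linearly on the class of
$\eta$ modulo $O(|z|^N)$. For the special tuple its kernel has dimension at most
$2n\sum l_j$. By semicontinuity, the same bound holds for almost every $\eta$ and
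all $N$. The local statement follows.

Now fix $\sigma$ such that the mean of $\kappa^*_{u,\sigma}$ is at most
$\kappa^*+\delta_1$. By Egorov's theorem, the countably many ergodic averages used
below converge uniformly on a set of measure $0.99$. Suppose that the lemma fails
on this set for a sequence $\rho\to\infty$. Choose $m\geq4A/\kappa$, let
$\eta_1,\dots,\eta_m$ be independent standard Gaussian vectors in $F^*$, and
consider
$$\Phi:F^m\to L^2(N_u\otimes_\R N_u),\qquad\Phi(\xi)=\sum_j\xi_j\otimes\eta_j.$$
With probability tending to $1$, all $\|\eta_j\|\leq C\rho$. If in that event
$\Phi$ had $A|B_\rho|$ singular values above $\rho^{-1}$, then pointwise
multiplication $F\otimes F^*\to L^2$ would have as many above $\rho^{-3}$. The image
of the corresponding singular vectors would then serve as $W$. Hence there is a
subspace $F_0\subset F^m$ of dimension at least $m\kappa|B_\rho|/4$ on which
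$\|\Phi\|\leq\rho^{-1}$.

Let $q$ and $q^*$ be the pointwise traces of the projections onto $F_0$ and $F^*$.
Choose $z\in B_\rho$ uniformly at random, and fix a large $L$. Away from a
negligible collar we have $q\leq Cm$. So $\int_{B(z,L)}q\geq m\kappa|B_L|/8$ with
probability at least $c\kappa$. The elements of $F^*$ are exponentially close to
the spectral subspace for $[0,\sigma^2]$, so $q^*\leq\kappa^*_{u,\sigma}+o(1)$ in
the mean. The mean of $|\kappa^*_{u,\sigma}-q^*|$ is thus at most $3\delta_1$. It
follows that $\int_{B(z,L)}q^*\geq\kappa^*|B_L|/2$, outside an event of probability
$C\delta_1/\kappa^*$. We choose $\delta_1\ll\kappa\kappa^*$. Then both inequalities
hold with probability at least $c\kappa/2$, for every large $L$.

Translate $z$ to the origin. By elliptic estimates we may pass to a joint limit in
law of the operator, the two projection kernels, and the $\eta_j$. The kernels
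converge to those of operators between $0$ and $1$. With positive probability both
limits have infinite trace, and hence infinite rank. Given the limit of $\Kcal$ and
the second kernel, the $\eta_j$ are independent Gaussian solutions with that kernel
as covariance. The sum of $|\Phi(\xi)|^2$ over an orthonormal basis of $F_0$ has
mean $O(\rho^{-2})$, so the image of the first limit consists of solutions of
\eqref{eq:petri}. This contradicts the local statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Suppose that $\kappa^*>0$. In each of two cases we specify a class of marked
curves, show that $Y$ carries members of it at infinitely many scales, and verify
the hypothesis of Lemma~\ref{lem:counting}. The class depends on $\Sig$, $\Lambda$
and finitely many parameters, which may be taken rational. So countably many
applications of that lemma prove the theorem. We always take $\rho$ large, then
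$\epsilon$ small, and then $t$ large.

\medskip
{\bf Case 1: $\kappa=0$.} Fix a rational $\kappa_0$ with $0<2\kappa_0<\kappa^*$, and
take $\lambda\gg1/\kappa_0$. Call $B(z,\rho)$ good if
$$\int_{B(z,\rho)}\kappa_u^*\geq2\kappa_0|B_\rho|,\qquad
\int_{B(z,2\rho)}\kappa_{u,2/\rho}\leq\frac{|B_\rho|}{\lambda C_\lambda}.$$
The probability of this tends to $1$ with $\rho$. We require marked curves to
satisfy (i) and (ii) with this notion of good. By Proposition~\ref{prop:recurrence},
$Y$ carries such curves at infinitely many scales.

Fix a group, with base curve $u_0$. For each tile $B(z,\rho)$ in the family (i) of
$u_0$, take a collar of width $C\sqrt\rho$ along the boundary of $B(z,2\rho)$, and
a function $\chi$ which cuts off across the middle of this collar. Let $\Theta(u)$
consist of
\begin{itemize}
\item the values of $\nu_u$ at the sample points attached to the unit discs;
\item its values on $h/2$-nets of the collars;
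\item the inner products of each $\chi\nu_u$ with the Dirichlet eigensections of
$\Kcal_{u_0}^*\Kcal_{u_0}$ on $B(z,2\rho)$ whose eigenvalues are at most
$\rho^{-2}$.
\end{itemize}
By Lemma~\ref{lem:local}(1), $d_0\leq Ca/\lambda$ for large $\rho$.

For two members of the group, put $w=\nu_u-\nu_{u'}$ and
$$\theta_1=|\Theta(u)-\Theta(u')|_\infty+\|Y-Y'\|_{C^0}+e^{-\rho}\theta.$$
By \eqref{eq:G2} and Lemma~\ref{lem:stability}, $\Kcal_{u_0}w$ has $L^4$ norm at
most $C\theta_1$ on unit discs. Lemma~\ref{lem:sampling} gives $|w|\leq C\theta_1$
in the middle of each collar. So $\|\Kcal_{u_0}(\chi w)\|\leq C\rho\theta_1$, and
hence $\|\chi w\|\leq C\rho^2\theta_1$. The interior estimate now bounds $|w|$ by
$C\rho^2\theta_1$ at all sample points. Absorbing the term $e^{-\rho}\theta$, we
obtain
\begin{equation}\label{eq:theta}
\theta\leq C\rho^2\big(|\Theta(u)-\Theta(u')|_\infty+\|Y-Y'\|_{C^0}+e^{-T}\big).
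\end{equation}

Given $u_1$, let $V$ consist of the sections $Y_f$ of Lemma~\ref{lem:bumps}(1),
with $f=\sum_{Q\in\Qcal}f_Q$ and $f_Q\in E^*(Q,\rho)$. We take $\delta=\kappa_0/2$
in Lemma~\ref{lem:local}, and put $|f|=\max\|f_Q\|$. Since $\epsilon$ and $r$ are
small, $f\mapsto Y_f$ is injective. So $\dim V\geq\kappa_0a/C\geq8d_0$, by the
choice of $\lambda$.

Let $u,u'$ be as in \eqref{eq:pinned}, with $Y-Y'=Y_f$. By \eqref{eq:theta} and
Lemma~\ref{lem:stability}, both are graphs over $u_1$ of size at most $r^9$ on
$B_R$. By interpolation their $C^3$ norms are at most $r$. Take $Q$ with
$\|f_Q\|=|f|$, and pair the inequality \eqref{eq:G2}, written over $u_1$, with
$f_Q$. The term $\Ll Y_f$ contributes at least $|f|^2/2$. Since
$\|\Kcal_{u_1}^*f_Q\|\leq e^{-\rho}|f|$, the other terms contribute at most
$C\rho e^{-\rho}\theta|f|$. Together with \eqref{eq:theta}, this gives
$$|f|\leq C\rho^3e^{-\rho}\big(C_\delta|f|+e^{-T}\big).$$
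So $|f|\leq e^{-T}$, which implies \eqref{eq:pinned}.

\medskip
{\bf Case 2: $\kappa>0$.} Choose in turn $\delta\ll\min(\kappa,\delta_1)$,
$\lambda\gg1/\delta$ and $A\gg C_\lambda^2$. Call every tile good. Take $u$, generic
for $\mu$, and the scales $t$ from Proposition~\ref{prop:recurrence}. Fill $B_R$,
up to a negligible collar, with a grid of tiles $Q$ of side $2\rho$, ordered
lexicographically. We first show that most elements of $E(Q,\rho)$ extend to much
better approximate solutions on $B_R$.

Let $\widehat E$ be the span of the Dirichlet eigensections of $\Kcal_u^*\Kcal_u$
on $B_R$ with eigenvalue at most $e^{-\rho}$. Unit vectors of $E(B_R,T)$ and of
$\bigoplus_QE(Q,\rho)$ lie within $e^{-\rho/2}$ of $\widehat E$. By
Lemma~\ref{lem:local} and the ergodic theorem,
$$\dim\widehat E\leq(\kappa+C\delta)|B_R|,\qquad
\dim E(B_R,T)\geq(\kappa-C\delta)|B_R|.$$
The orthogonal complement in $\widehat E$ of the projection of $E(B_R,T)$ thus has
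dimension $D\leq C\delta|B_R|$. Let $\Pi$ be the projection onto this complement,
and $\Pi_Q$ its restriction to $E(Q,\rho)$. On the complement, define
$$P_Q=e^{-\rho}+\sum_{Q'>Q}\Pi_{Q'}\Pi_{Q'}^*.$$
The determinants telescope, as in the analysis of online ridge regression:
$$\prod_Q\det\big(1+\Pi_Q^*P_Q^{-1}\Pi_Q\big)\leq(2e^\rho)^D.$$
So the operators $\Pi_Q^*P_Q^{-1}\Pi_Q$ together have at most $6D$ eigenvalues above
$e^{\rho/5}$. Let $F_Q\subset E(Q,\rho)$ be spanned by the other eigenvectors. For a
unit vector $\xi\in F_Q$, put $x=P_Q^{-1}\Pi\xi$ and
$\xi^{>}=-\sum_{Q'>Q}\Pi_{Q'}^*x$. Then
$\|\xi^>\|^2+e^{-\rho}\|x\|^2\leq e^{\rho/5}$ and $\Pi(\xi+\xi^>)=e^{-\rho}x$.
Hence $\xi^>$ is supported in the tiles after $Q$, and
\begin{equation}\label{eq:extend}
\|\xi^>\|\leq e^{\rho/10},\qquad
\dist\big(\xi+\xi^>,E(B_R,T)\big)\leq Ce^{-2\rho/5}.
\end{equation}
Repeat this for $\Kcal_u^*$ with the order reversed. We obtain spaces $F_Q^*$ whose
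unit vectors $\eta$ have extensions $\eta^<$, supported in the tiles before $Q$,
with the same two bounds.

For a suitable position of the grid, the ergodic theorem and Markov's inequality
show that Lemma~\ref{lem:petri} applies to $F_Q$ and $F_Q^*$ for tiles covering half
of $B_R$. Let $W_Q$ be the spaces it provides, and let $\Qcal$ be a subfamily of
these tiles as in (iii). In this case a marked curve is required to satisfy (i),
and to carry a grid, a separated family $\Qcal$ of the size stated in (iii), and
spaces $F_Q,F_Q^*,W_Q$ with the above properties. Its type also records $\Qcal$
and, up to an error $e^{-\rho}$, the position of the grid and orthonormal bases of
the spaces $F_Q$ and $F^*_Q$. The bound \eqref{eq:types} still holds.

Let $\Theta$ consist of all sample values, so that $d_0\leq CC_\lambda a$. Given
$u_1$, let $V$ consist of the sections $Y_f$ of Lemma~\ref{lem:bumps}(2), with
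$f_Q\in W_Q$. Then $\dim V\geq Aa/C_\lambda\geq8d_0$.

Let $u,u'$ be as in \eqref{eq:pinned}, with $Y-Y'=Y_f$. By
Lemma~\ref{lem:stability} they are graphs over $u_1$ of size at most $r^9$, and
\begin{equation}\label{eq:theta2}
\theta\leq C'\big(e^{-T}+r^2|f|\big),\qquad |f|=\max\|f_Q\|.
\end{equation}
Transport their normal operators $\Kcal,\Kcal'$, and all their approximate
solutions, to $u_1$. The identifications used are within $Ce^{-\rho}$ of the
identity. Differentiating the graph equation and using Lemma~\ref{lem:stability},
we find that
$$\Kcal-\Kcal'=Z+b_1\nabla+b_0,\qquad Z=(\Ll+O(r))\,\partial_vY_f,$$
where $b_0$ and $b_1$ have $L^4$ norm at most $C\theta$ on unit discs. Also
$|Z|\leq C\rho^6|f|$ everywhere.

Take $Q$ with $\|f_Q\|=|f|$. By Lemmas~\ref{lem:petri} and~\ref{lem:bumps}, and the
agreement of the recorded bases, there are unit vectors $\xi\in F_Q$ for $u'$ and
$\eta\in F_Q^*$ for $u$ with
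$$|\langle Z\xi,\eta\rangle|\geq\tfrac12\rho^{-6}|f|.$$
Let $\tilde\xi$ and $\tilde\eta$ be the approximate solutions on $B_R$ given by
\eqref{eq:extend}. Their $W^{1,2}$ norms are at most $C'$. Both $\Kcal'\tilde\xi$
and $\Kcal^*\tilde\eta$ have norm at most $C'e^{-T}$, so
$|\langle Z\tilde\xi,\tilde\eta\rangle|\leq C'\theta$. On the other hand, the
supports of $\xi+\xi^>$ and $\eta+\eta^<$ meet only in $Q$. Therefore
$$\big|\langle Z\tilde\xi,\tilde\eta\rangle-\langle Z\xi,\eta\rangle\big|
\leq C\rho^6e^{-3\rho/10}|f|.$$
For large $\rho$ these inequalities give $|f|\leq C'\theta$. By \eqref{eq:theta2},
$|f|\leq C'e^{-T}$ for large $t$, which implies \eqref{eq:pinned}.
\end{proof}

\section{Recurrence estimates}\label{sec:recurrence}
We now prove Proposition~\ref{prop:recurrence}. The structure $J$ is fixed
throughout this section, and we work on $\C$ until further notice.

Fix a small constant $\epsilon_*$, and call a graph \emph{small} if
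$|\nu|\leq\epsilon_*$ and $|\nabla\nu|\leq1$. The sheets of $u$ have bounded
curvature. By interpolation, a sheet which is a small graph over a disc can
therefore be continued for as long as $|\nu|<\epsilon_*$. The map $\phi$ of a
return has derivative and inverse derivative bounded by $C$, and distinct returns
of a point are at least $c$ apart. Returns can be inverted and composed. This moves
the points by $O(e^{-s})$, lowers the depth $s$ by a constant, and divides the
radius by a constant.

By \eqref{eq:G1}, a sheet of $u$ which is a small graph satisfies
$|\nabla_{\bar z}\nu|\leq C|\nu|$. If $\perp$ denotes the component orthogonal to
$\C\nu$, a direct computation gives
$$\partial_z\partial_{\bar z}\log|\nu|^2
=2\operatorname{Re}\,\partial_z\frac{\langle\nabla_{\bar z}\nu,\nu\rangle}{|\nu|^2}
+\frac{|(\nabla_z\nu)^\perp|^2-|(\nabla_{\bar z}\nu)^\perp|^2}{|\nu|^2}+O(1).$$
After regularizing at the zeros, we get $\Delta\log|\nu|\geq-C+\operatorname{div}X$
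with $|X|\leq C$. On a disc of radius $L\geq c$, solve $\Delta g=C-\operatorname{div}X$
with zero boundary values. Then
\begin{equation}\label{eq:subharmonic}
\log|\nu|+g\ \text{ is subharmonic},\qquad|g(z_1)-g(z_2)|\leq CL(1+|z_1-z_2|).
\end{equation}

\begin{lem}\label{lem:continuation}
There is a constant $\gamma$ such that a return of radius $L\geq1$ and depth
$\gamma L^2$ continues as a small graph over $D(z,20L)$. For fixed $0<L<L'$, a
return of radius $L$ and large depth $s$ has radius $L'$ and depth $c(L,L')s$.
\end{lem}
\begin{proof}
Suppose that the largest disc over which the graph is small has radius less than
$20L$. Then $|\nu|=\epsilon_*$ at a point of its boundary, so
$|\nu|\geq\epsilon_*/2$ at a point at distance $c$ from the boundary. Seen from
this point, $D(z,L/2)$ has harmonic measure at least $c/L$. So
\eqref{eq:subharmonic} gives $-\log2\leq-c(\gamma-C)L+CL$, which is false for large
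$\gamma$. For the second claim, alternate this argument with the three circles
theorem.
\end{proof}

Let $\mathcal Z$ be the set of pairs $(z,z')$ such that $z'$ is a return of $z$ of
depth $\gamma$. It is locally a graph over the first coordinate, and we measure
its area in that coordinate. For such a pair, let $L(z,z')\geq1$ be the supremum of
the $L$ for which the return has radius $L$ and depth $\gamma L^2$.

\begin{lem}\label{lem:cartan}
Let $(z,z')\in\mathcal Z$ and $L=L(z,z')<\infty$.
\begin{enumerate}
\item The set where $|\nu|\leq e^{-s}$ in $D(z,L)$ has area at most
$CL^2\exp(-cs/L^2)$.
\item Fix $\rho'$, and let $L\geq4\rho'$ and $t$ be large. The set of
$z_1\in D(z,L/2)$ with $|\nu(z_1)|\leq Ce^{-t}$ and
$\sup_{D(z_1,\rho')}|\nu|>e^{-t/2}$ has area at most $C(\rho')L^2/t$.
\end{enumerate}
Moreover, outside a set of points $z\in D_R$ of area at most $CR^4e^{-cs}$, every
$z'\in D_R$ with $\dist(u(z),u(z'))\leq e^{-s}$ lies within $Ce^{-s}$ of a point
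$z''$ with $(z,z'')\in\mathcal Z$.
\end{lem}
\begin{proof}
The subharmonic function in \eqref{eq:subharmonic} is at most $CL^2$ on $D(z,20L)$.
By the definition of $L$, it exceeds $-CL^2$ somewhere on $D(z,2L)$. On $D(z,3L)$
it is therefore the sum of a harmonic function, of size $O(L^2)$ and gradient
$O(L)$, and a potential $\int\log(|z_1-z_2|/L)\,d\varsigma(z_2)$, where $\varsigma$
is a measure on $D(z,5L)$ of mass at most $CL^2$. Now (1) is Cartan's estimate.

The set in (2) is empty unless $\gamma L^2\leq t/2$. In that case $g$ and the
harmonic part vary by $o(t)$ on $D(z_1,\rho')$. So at each point of the set,
$$\int\log\big(1+\rho'/|z_1-z_2|\big)\,d\varsigma(z_2)\geq t/4.$$
The left side has $L^3$ norm at most $C(\rho')L^2$. By Chebyshev's inequality, the
area is at most $C(\rho')L^6/t^3\leq C(\rho')L^2/t$.

For the last claim, cover $D_R$ by discs of small fixed radius, and consider two of
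them whose images come within $e^{-s}$ of each other. If their tangent lines, which
are complex, make a definite angle, then they are that close only on a set of
diameter $Ce^{-s}$. Otherwise the second is contained in a small graph over a
larger disc around the first. If the supremum of $|\nu|$ on a concentric disc of a
quarter of that radius is at least a suitable $c$, Cartan's estimate bounds the
area by $Ce^{-cs}$. If it is smaller, Lemma~\ref{lem:continuation} shows that the
pairs in question lie in $\mathcal Z$.
\end{proof}

\begin{lem}\label{lem:composition}
Let $L\geq C$ and $0<b\leq\frac18$. Suppose that $z$ has $N$ returns $z'$ with
$L(z,z')\geq L$, all in one disc of radius $L$. Then there are at least $N/C(b)$ maps
$\psi:D(z,L/4)\to\C$ such that, for every $z_1$ in this disc, the points $\psi(z_1)$
are distinct returns of $z_1$, of radius $L/8$ and depth $\gamma L^2/2$, with
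$|\psi(z_1)-z_1|\leq bL$.
\end{lem}
\begin{proof}
The maps $\phi_i$ of the given returns are uniformly Lipschitz on $D(z,L)$. By the
pigeonhole principle, $N/C(b)$ of them stay within $cbL$ of one of them, say
$\phi_1$. For $z_1\in D(z,L/2)$, lift the segment from $\phi_1(z_1)$ to $\phi_i(z_1)$
through $\phi_1$. This defines $\phi_1^{-1}\circ\phi_i$, which moves points by at most
$bL/2$. The map $u\circ\phi_1^{-1}\circ\phi_i$ is within $2e^{-\gamma L^2}$ of $u$,
so it parametrizes a graph. Let $\psi_i$ be the map of that graph. The $\psi_i$ are
distinct at $z$, because the points $\phi_i(z)$ are at least $c$ apart. By
uniqueness of continuation, they are distinct everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recurrence}]
We take $u$ generic for $\mu$. The constant $C_\lambda$ is enlarged finitely many
times.

\emph{Step 1. Choice of scales.} Put $L_j=32^j$. Let $g_j(z)\geq1$ be the number of
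$z'\in D(z,L_j)$ with $L(z,z')\geq L_j$. By Lemma~\ref{lem:composition}, every disc of
radius $R$ contains at most
\begin{equation}\label{eq:count}
C(1+R/L_j)^2g_{j-1}(z)
\end{equation}
points $z'$ with $L(z,z')\geq L_j/4$. In particular, $g_j(z_1)\leq Cg_{j-1}(z)$ whenever
$|z_1-z|\leq L_j/2$.

Say that $j$ is \emph{tempered} at $z$ if $g_i(z)\leq p^{\,j-i}g_j(z)$ for all
$i\leq j$, where $p$ is a large constant. These $j$ are the record times of the
sequence $\log g_j(z)+j\log p$. This sequence is at least $j\log p$, and its
increments are at most $C+\log p$. So the tempered $j$ have lower density at least
$\log p/(C+\log p)$, which is as close to $1$ as we wish.

To $j$ we associate the largest integer $t$ for which $S=\lambda\sqrt T$ is at most
$L_j/100$. Let $\nfrak(R,s)$ be the least number of unit discs in $\Sig$ whose union
represents all points of $B_R$ at depth $s$. It is increasing in both variables, and
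at most $CR^2$. We set
$$a=a_j=\nfrak(S,t/3).$$
Let $C_0$ be a large constant, used in Step 4. There is $j_1$, independent of
$\lambda$, with $\nfrak(3S,C_0T)\leq a_{j+j_1}$. Since $a_j\leq CL_j^2$, there is a
constant $C$ such that
\begin{equation}\label{eq:doubling}
\nfrak(3S,C_0T)\leq Ca
\end{equation}
for a set of $j$ of lower density at least $3/4$. Now use the invariance of $\mu$,
Markov's inequality and Fatou's lemma. For $u$ in a set of positive measure, there
are infinitely many $j$ such that \eqref{eq:doubling} holds and $j+1$ is tempered at
$99\%$ of the points of $B_{2S}$. We use these $j$, and $o(1)$ refers to them.

\emph{Step 2. The multiplicity.} Apply Lemma~\ref{lem:composition} at $0$, with $L=L_j$
and $bL=\sqrt T/4$. It gives $m_0\geq g_j(0)/C_\lambda$ maps. Put $\iota=1$ on the plane
and $\iota=\lceil S\rceil$ on the cylinder, and let $m=\lceil m_0/\iota\rceil$. Every
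$z\in B_{4S}$ then has a set $O(z)\subset\Sig$ of $m$ distinct returns within distance
$\sqrt T/4$. They have radius at least $S$ and, as $\lambda$ is large, depth at least
$2C_0T$.

In the other direction, we count the $z'\in D_{20S}$ with $(z,z')\in\mathcal Z$ and
$|\nu(z)|\leq e^{-t/4}$, on average over the tempered points $z$. At such points
$g_i(z)\leq Cp^{\,j-i}g_j(0)$. To treat the pairs with $L_i\leq L(z,z')<L_{i+1}$ for
$1\leq i<j$, cover the tempered points, with bounded overlap, by discs of radius $L_i/2$
centred at tempered points. Count the sheets over each centre by \eqref{eq:count}, and
apply Lemma~\ref{lem:cartan}(1) to each sheet. The contribution is at most
$$C(32^2p)^{j-i}\exp\big(-32^{2(j-i)}/C_\lambda\big)\,g_j(0).$$
The pairs with $L(z,z')<L_1$ contribute $o(1)$, and those with $L(z,z')\geq L_j$
contribute at most $Cg_j(0)$. So the average is at most $C_\lambda g_j(0)$.

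Each point of $B_{2S}\subset\Sig$ has at least $\iota$ lifts in $D_{19S}$. By Markov's
inequality and the last part of Lemma~\ref{lem:cartan}, the following holds for
$z\in B_{2S}$ outside a set of area $|B_S|/10$: at most $C_\lambda m$ sheets of
$u|_{B_{2S}}$ pass within $2e^{-t/3}$ of $u(z)$. So each point of $\Sig$ is a return of
depth $t/3$ for at most $C_\lambda m$ such $z$. The maps $\phi$ have bounded distortion,
and the area formula gives:
\begin{equation}\label{eq:lower}
\parbox{0.8\textwidth}{to represent a subset of $B_{2S}$ of area $|B_S|/5$ at depth $t/3$,
at least $|B_S|/(C_\lambda m)$ unit discs are needed.}
\end{equation}

We also need a covering statement. Let $1\leq L\leq\rho$, $X\subset B_{3S}$ and
$U\subset B_{4S}$. Suppose that each $z\in X$ has a subset $O'(z)\subset O(z)$ of at least
$m/2$ points, such that the tiles $B(z',L)$ with $z'\in O'(z)$ lie in $U$ and have bounded
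overlap. Choose a maximal set of points $z_i\in X$ for which the unions of these tiles
are pairwise disjoint, and pick $z_i'\in O'(z_i)$. For any $z\in X$, the set $O'(z)$ comes
within $3L$ of some $O'(z_i)$. Composing returns, we conclude:
\begin{equation}\label{eq:upper}
\parbox{0.8\textwidth}{$X$ is represented at depth $C_0T$ by the tiles $B(z_i',CL)$, and
their number is at most $C|U|/(m|B_L|)$.}
\end{equation}
Taking $L=1$ and $U=B_{4S}$, and using \eqref{eq:lower}, we get
\begin{equation}\label{eq:a}
|B_S|/(C_\lambda m)\leq a\leq C|B_S|/m.
\end{equation}

\emph{Step 3. Accidental points.} Consider the pairs of curves such that the second has a
sheet, passing within distance $1$ of its origin, which is a graph over the first on
$D(0,L)$ with $|\nu|\leq e^{-\gamma L^2}$. These sets are closed. As $L\to\infty$, they
decrease to a subset of the null set \eqref{eq:null}. The translates of $u$ equidistribute
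for $\mu$, so
\begin{equation}\label{eq:lelong}
\area\{(z,z')\in\mathcal Z\cap(D_{30S})^2:L(z,z')\geq L\}\leq(\varepsilon(L)+o(1))S^4,
\end{equation}
where $\varepsilon(L)\to0$ as $L\to\infty$. Thus $m_0=o(S^2)$ and $m=o(|B_S|)$. By
\eqref{eq:a}, $a\to\infty$.

Put $\rho'=C\rho$, with $C$ large. Call $z\in B_{4S}$ \emph{accidental} in either of two
cases:
\begin{itemize}
\item $z$ has a return $z'\neq z$ in $\Sig$, of depth $t/2$, within distance $10\rho$;
\item some $z'\in B_{4S}$ with $\dist(u(z),u(z'))\leq r$ is not within $Cr$ of a return of
$z$ of depth $t/2$ and radius $\rho'$.
\end{itemize}
We claim that these points have area $o(|B_S|)$. By Reduction 1, a limit of returns of
growing depth at bounded distance is a period. So for almost every curve the first case
fails at the origin once $t$ is large, and the ergodic theorem applies.

For the second case, fix a large $L_*$. By Lemma~\ref{lem:cartan}, the near coincidences
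which do not come from $\mathcal Z$, or which have $L(z,z')<L_*$, contribute an area
which is exponentially small in $t$. Pairs with $\gamma L(z,z')^2>t/2$ contribute
nothing. To the remaining pairs, apply the Vitali lemma in $\mathcal Z$ with discs of
radius $L(z,z')/10$. By Lemma~\ref{lem:cartan}(2) and \eqref{eq:lelong}, they contribute
at most
$$C(\rho')\big(\varepsilon(L_*/2)+o(1)\big)S^4/t$$
to the area of the lifted set in $\C$. Since $S^2\leq C_\lambda t$ and $L_*$ is arbitrary,
the claim follows.

\emph{Step 4. Proof of \textup{(i)}.} Call $z$ a \emph{fine centre} if it is not
accidental, $B(z,\rho)$ is good, and at most a fraction $\epsilon/2$ of this tile is
accidental. The other points of $B_{4S}$ form a set $U$ of relative area
$1-\mu(\Gcal)+o(1)$. Let $X_0$ consist of those $z\in B_{3S}$ for which
$B(z',1)\subset U$ for at least half of the points $z'\in O(z)$. Suppose that
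$1-\mu(\Gcal)$ is small in terms of $\lambda$. Then by \eqref{eq:upper} and \eqref{eq:a},
$X_0$ is represented at depth $C_0T$ by at most $a/\lambda$ unit discs.

For every other $z$, half of the points of $O(z)$ are close to fine centres. These points
are at least $5\rho$ apart, since fine centres are not accidental. We apply
\eqref{eq:upper} with $L=c\rho$. For any $R\leq2S$, it shows that
$B_{R-\sqrt T}\setminus X_0$ is represented at depth $C_0T$ by at most
$C_\lambda a/|B_\rho|$ tiles with fine centres in $B_{R-\sqrt T/2}$.

It remains to choose $R$. Take a family of at most $Ca$ discs as in \eqref{eq:doubling}.
By the pigeonhole principle, there is an integer $R\in[S+\sqrt T,2S]$ such that at most
$Ca/\lambda$ of these discs represent a point of $B_{R+2\sqrt T}$ but no point of
$B_{R-2\sqrt T}$. If one disc represents both $z$ and $z_0$ at depth $C_0T$, then
$D(z_0,C)$ represents $z$ at depth $cC_0T$, by Lemma~\ref{lem:continuation}. So
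$B_{R+2\sqrt T}$ is represented at depth $cC_0T$ by $B_{R-\sqrt T}$ together with
$Ca/\lambda$ unit discs in $B_{4S}$. For $C_0$ large, one more composition proves (i).

\emph{Step 5. Proof of \textup{(ii)} and \textup{(iii)}.} Call two tiles \emph{linked} if a
point of one has a return of depth $t/2$ and radius $\rho'$ within distance $1$ of the
other. Consider a family of pairwise unlinked tiles, in each of which at most a fraction
$\epsilon/2$ of the points are accidental. It is $(r,\epsilon)$-separated, with $Q^\circ$ a
compact set of non-accidental points. Also, if a tile is linked to $B(z,\rho)$, then
$B(z,C\rho)$ represents its points at depth $t/2-C$ and with radius $\rho$.

For (ii), let $\Qcal$ be a maximal unlinked family of tiles with fine centres in
$B_{R-\sqrt T/2}$. Every point of $B_S\setminus X_0$ has a return next to such a centre.
So $B_S$ is represented at depth $t/3$ by $C|B_\rho|\cdot\#\Qcal+a/\lambda$ unit discs.
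This number is at least $a$, which proves (ii).

For (iii), discard the given tiles in which more than a fraction $\epsilon/2$ of the points
are accidental. The rest cover an area of at least $|B_S|/4$. A maximal unlinked subfamily
has the required size, by \eqref{eq:lower} and \eqref{eq:a}.
\end{proof}

\section{Passing to smooth almost complex structures}\label{sec:smooth}
We return to $\Sig=\C$. For $\delta>0$, let $\Jcal^\ell(\Lambda,\delta)$ be the set of
compatible structures $J$ of class $C^\ell$ for which there are $s$ and $\rho$ with
\begin{equation}\label{eq:open}
\int_{B_\rho}H_s^*(u(z+\cdot))\,dx\,dy<\delta|B_\rho|
\qquad\text{for all }u\in\Mod_\Lambda(J).
\end{equation}

\begin{lem}\label{lem:open-dense}
The smooth elements of $\Jcal^\ell(\Lambda,\delta)$ form an open and dense subset of
$\Jcal^\infty(M,\omega)$, which does not depend on $\ell$.
\end{lem}
\begin{proof}
The condition does not involve $\ell$. If $J_i\to J$ in $C^\ell$, then any sequence
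$u_i\in\Mod_\Lambda(J_i)$ subconverges to an element of $\Mod_\Lambda(J)$. Since $H_s^*$ is
continuous, $\Jcal^\ell(\Lambda,\delta)$ is open.

Let $J=J_Y$ be as in Theorem~\ref{thm:ae}. On the compact space of invariant probability
measures, the continuous functions $\mu\mapsto\int H_s^*\,d\mu$ decrease to $0$. By Dini's
theorem, they are less than $\delta$ for some $s$. If \eqref{eq:open} failed for this $s$
and every $\rho$, then averages of translates would subconverge to an invariant measure
with $\int H_s^*\,d\mu\geq\delta$. So $J\in\Jcal^\ell(\Lambda,\delta)$.

Such $J$ exist in every $C^\ell$-neighbourhood of $J_0$. By openness, the same is true for
smooth elements of $\Jcal^\ell(\Lambda,\delta)$. Since $J_0$ and $\ell$ are arbitrary, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:consequences}]
Intersect the sets of Lemma~\ref{lem:open-dense} over all integers $\Lambda$ and rational
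$\delta$. Let $J$ lie in the intersection. Fill $D_R$ with large squares, up to a region of
area $o(R^2)$, and use $\kappa_u^*\leq H_s^*$ and $\kappa_u\leq H_s$. By \eqref{eq:open} and
Lemma~\ref{lem:index}, the two estimates of Theorem~\ref{thm:main} hold up to an error
$C\delta R^2$, for every $\delta$. For an invariant measure, integrate \eqref{eq:open} and
Lemma~\ref{lem:index}, and let $s\to\infty$.

If $c_1(M)=0$, we take $\alpha=0$. If $c_1(M)$ is a negative multiple of $[\omega]$, we take
$\alpha$ to be that multiple of $\omega$. A uniformly immersed curve would then have
$\int_{D_R}u^*\alpha\leq-cR^2$, contrary to Theorem~\ref{thm:main}. Finally, suppose that
there were discs as in Theorem~\ref{thm:consequences}(2) with $J'\to J$ and $R\to\infty$.
They would subconverge to an element of $\Mod_\Lambda(J)$, which is empty.
\end{proof}

\section{Concluding remarks}\label{sec:final}
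By Brody's lemma, a closed almost complex manifold which is not hyperbolic contains a
non-constant entire curve with bounded derivative \cite{KO}. In the negatively monotone
case, Theorem~\ref{thm:consequences} says that for a generic $J$ each such curve has
$\inf|\partial_xu|=0$. Equivalently, some limit of its translates is constant or has a
critical point. Our proof covers neither possibility.

A constant limit means that the curve has large regions of small area. The flat geometry
of the domain is then no longer comparable to that of the image, and
Lemma~\ref{lem:continuation} fails to apply. That lemma is what spreads a close return
over a large disc, and so gives the uniform multiplicity $m$.

Critical points cause a different problem. A curve which is close to a branched cover has
one almost free parameter for each branch point. These parameters are not shared between
nearby sheets, so there may be many more than $a$ of them, and
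Lemma~\ref{lem:stability} has no obvious substitute. For closed curves the corresponding
parameters are offset by the index of the twisted normal operator \cite{E,W}. We do not
know an analogue of that computation for approximate covers.

\end{document}
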